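\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inte}{int}

\title{On ribbon surfaces, short cycles, and triangulated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Adiprasito, Lackenby, Souto and Yashfe. The first says that, up to a linear change in size, there are as many triangulated $d$-manifolds with vanishing first homology as there are $3$-regular graphs whose first homology is spanned by short cycles. The second provides triangulated $d$-spheres whose dual graphs are expanders. Both hold for all $d\ge3$. The manifolds we use bound explicit subcomplexes of a product of a $3$-complex with a convex polytope. In the first theorem, ``short'' can be taken to mean ``of length at most $16$''.
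\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

The subject of this paper is the passage between triangulated manifolds and graphs with many short cycles. It originates in two questions from \cite[p.~33]{Gromov}.

\begin{problem}[Gromov]
Does a fixed manifold have only exponentially many triangulations with $N$ facets, up to isomorphism?
\end{problem}

\begin{problem}[Gromov and Nabutovsky]
For fixed $L$, are there only exponentially many connected $3$-regular graphs of size $N$ whose first homology is spanned by cycles of length at most $L$?
\end{problem}

The first is open even for $S^3$; see \cite{DP} for a recent account. Adiprasito, Lackenby, Souto and Yashfe \cite{ALSY} showed that a homological version of it is equivalent to the second. To state their result, fix a field $\F$ and count isomorphism types as follows.
\begin{itemize}
\item $s_{d,\F}(N)$ counts combinatorial $d$-manifolds $M$ with at most $N$ facets and $H_1(M;\F)=0$.
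\item $s^\circ_{d,\F}(N)$ counts those among them that are closed and have the $\F$-homology of $S^d$.
\item $t_{L,\F}(N)$ counts connected $3$-regular graphs $G$ with at most $N$ vertices in which the cycles of length at most $L$ span $H_1(G;\F)$.
\end{itemize}
We reprove their first main theorem in the following form, where $16$ replaces an unspecified absolute constant.

\begin{thm}\label{thm:count}
For all $d\ge3$ and $L\ge16$ there is $c>0$ such that, for every field $\F$ and every $N\ge1$,
\[
s_{d,\F}(N/c)\le t_{L,\F}(N)\le s^\circ_{d,\F}(cN)\le s_{d,\F}(cN).
\]
\end{thm}

\begin{rem}
The manifolds counted by $s_{d,\F}$ may be disconnected and may have boundary. Since $s^\circ_{d,\F}$ appears in the chain, the theorem remains true if either possibility is excluded.
\end{rem}

The same construction yields their second main theorem, which answers the analogue for spheres of a question of Kalai on polytopes \cite{Kalai}.

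\begin{thm}\label{thm:expand}
For every $d\ge3$ there are infinitely many pairwise non-isomorphic combinatorial $d$-spheres whose dual graphs form a family of $(d+1)$-regular expanders, and in which the number of faces at a vertex is bounded in terms of $d$ alone.
\end{thm}

The only earlier proofs we know are those of \cite{ALSY}, and we keep their plan. In one direction we attach $2$-handles along short cycles and take the boundary, and in the other we use dual $2$-cells. Expansion comes from a tower of expanders. The simplification lies in three steps.
\begin{enumerate}
\item In \cite{ALSY} a graph is completed to a $2$-complex, which is thickened one handle at a time. The handles must then be triangulated compatibly, using an extension theorem, and collapsed onto a copy of the complex. Here the thickening is given by the single formula \eqref{eq:W}, and it is a complex of convex polytopes from the start.
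\item In \cite{ALSY} the absolute bound on cycle lengths comes from two further round trips through $3$-manifolds. Here it comes from replacing each vertex of a graph by a square grid.
\item In \cite{ALSY} each construction is made injective by an encoding. Here the constructions may be exponentially many-to-one, and one counting argument repairs the loss.
\end{enumerate}
No result of \cite{ALSY} is assumed. We use only textbook topology and, for Theorem~\ref{thm:expand}, the Margulis--Gabber--Galil expanders.

Several of our tools have precedents. Attaching $2$-handles to $\Sigma\times D^2$ along curves in distinct copies of a surface $\Sigma$ is, with another framing, the handle description of a Lefschetz fibration \cite{Kas}. Separating overlapping cells by placing them at different heights of a product is a device from Hastings' weight reduction for quantum codes \cite{Hastings}, and our grids are similar in spirit to later work on that problem \cite{HLL,YBW}. Describing manifolds by edge-colored graphs is classical \cite{FGG}. Filling long cycles by strips and storing information in stellar subdivisions are both done in \cite{ALSY}. The tower in Section~\ref{sec:tower} is the $1$-skeleton of their mapping telescope, built on a different expander family. We estimate its expansion by a count of parents and children close to one of Berdnikov \cite{Berdnikov}, who constructed bounded-degree spheres that are hard to cut, with a logarithmic loss in size.

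\subsection{Outline of the paper}

Section~\ref{sec:dual} turns manifolds into graphs, and Section~\ref{sec:thick} turns graphs into manifolds. Section~\ref{sec:absorb} shows that exponential factors in the counts are harmless. The two theorems are deduced in Section~\ref{sec:main}, except that the graphs needed for Theorem~\ref{thm:expand} are postponed to Section~\ref{sec:tower}.

\section{Notation and preliminaries}

Graphs are finite and simple, and manifolds are compact, nonempty and PL. We fix a field $\F$, take all homology with coefficients in $\F$, and drop it from the notation. No constant will depend on it. A graph $G$ is \emph{$L$-short} if its cycles of length at most $L$ span $H_1(G)$. Joining two disjoint $L$-short graphs by one edge creates no cycle, so the result is $L$-short.

\subsection{PL manifolds}

A \emph{combinatorial manifold} is a simplicial complex that is a PL triangulation of a manifold. Its \emph{dual graph} has the facets as vertices, two being adjacent if they share a face of codimension one. The dual graph of a connected combinatorial manifold, such as a vertex star, is connected. We write $b(K)$ for the barycentric subdivision of a complex $K$ of convex polytopes. It is a PL triangulation of $K$. The following is standard \cite[Chapters 2 and 3]{RS}.

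\begin{fact}\label{fact:glue}
Suppose that two PL $n$-manifolds in a polyhedron intersect in an $(n-1)$-manifold lying in the boundary of each. Then their union is a PL $n$-manifold. Its boundary is the union of the two boundaries, minus the interior of the intersection. If the two manifolds and their intersection are PL balls, so is the union.
\end{fact}

\subsection{Expansion}

For $A\subset V(G)$, let $\delta A$ be the set of edges with exactly one end in $A$. The Cheeger constant $h(G)$ is the minimum of $|\delta A|/\min(|A|,|A^c|)$ over nonempty proper subsets $A$. An \emph{expander family} is a sequence of graphs of bounded degree, with sizes tending to infinity and $h$ bounded away from $0$. We need a form of the well-known coarse invariance of expansion.

\begin{lem}\label{lem:transfer}
Let $G$ be a graph with $h(G)\ge\alpha>0$, and let $D$ be a graph with degrees at most $k$. Let $f:V(G)\to V(D)$ be an injection such that adjacent vertices have images at distance at most $\rho$, and every vertex of $D$ is within distance $\rho$ of the image. Then $h(D)$ is at least a positive constant depending only on $\alpha,k,\rho$.
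\end{lem}

\begin{proof}
Let $K=K(k,\rho)$ bound the number of vertices in a ball of radius $\rho$ in $D$. Take $A\subset V(D)$ and put $A'=f^{-1}(A)$. After replacing $A$ by its complement if necessary, $|A'|\le|V(G)|/2$.

Let $P$ be the set of pairs $(x,y)\in A\times A^c$ at distance at most $\rho$. A shortest path from $x$ to $y$ contains an edge of $\delta A$, so $|P|\le K^2|\delta A|$. The edges of $\delta A'$ give distinct elements of $P$, so $\alpha|A'|\le|P|$. Each $x\in A$ is within distance $\rho$ of some $f(v)$, and then $v\in A'$ or $(x,f(v))\in P$. Hence
\[
|A|\le K|A'|+|P|\le(K/\alpha+1)K^2|\delta A|.\qedhere
\]
\end{proof}

\section{Dual graphs, grids, and short cycles}\label{sec:dual}

It is convenient to aim for graphs that are $3$-regular except at one vertex, where something can be attached later.

\begin{defn}
A \emph{planted graph} is a connected $16$-short graph in which one vertex, the \emph{root}, has degree $2$, and all others have degree $3$. Let $p(n)$ be the number of isomorphism types of planted graphs with at most $n$ vertices.
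\end{defn}

An example is $K_4$ with one edge subdivided, which we call the \emph{cap}. To cap a vertex of a graph is to join it to the root of a new copy of the cap. The result of this section is the following.

\begin{prop}\label{prop:tographs}
For each $d\ge3$ there is an integer $C$ such that $s_d(N)\le C^Np(CN)$ for all $N\ge1$.
\end{prop}

Let $M$ be a combinatorial $d$-manifold with $H_1(M)=0$, and let $D$ be the dual graph of $b(M)$. Its vertices are the flags $\sigma_0\subset\dots\subset\sigma_d$ of faces of $M$, where $\dim\sigma_i=i$. Adjacent flags differ in one entry $\sigma_i$, and we give the edge between them the color $i\in J=\{0,\dots,d\}$. Each vertex meets at most one edge of each color.

\begin{lem}\label{lem:flags}
The edge-colored graph $D$ determines $M$ up to isomorphism, and its two-colored cycles span $H_1(D)$.
\end{lem}

\begin{proof}
The flags through a given vertex or facet of $M$ are the facets of a vertex star of $b(M)$, so they induce a connected subgraph of $D$. Thus the vertices of $M$ correspond to the components left when color $0$ is deleted, and the facets to the components left when color $d$ is deleted. A vertex lies in a facet exactly when the two components meet. This determines $M$.

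The cells dual to the interior simplices of $b(M)$ form a cell complex homotopy equivalent to $M$ (all of $M$, if $M$ is closed). Its $1$-skeleton is $D$, so the boundaries of its $2$-cells span $H_1(D)$. A $2$-cell is dual to a chain of faces that omits two dimensions $i,j$, and its boundary uses only the colors $i,j$.
\end{proof}

Two-colored cycles can be long, and the number of them at a vertex grows with $d$. We therefore give each pair of colors its own layer, in which the cycles are disjoint and can be cut into squares. Let $Y$ be the graph on $V(D)\times J^2$ with three kinds of edges.
\begin{itemize}
\item \emph{Grid edges} join $(x,i,j)$ to $(x,i',j')$ when $|i-i'|+|j-j'|=1$.
\item \emph{Copies} of an edge $xy$ of $D$ join $(x,i,j)$ to $(y,i,j)$ whenever $xy$ has color $i$ or $j$. In each layer $V(D)\times\{(i,j)\}$, the copies form disjoint paths and even cycles.
\item For each of these cycles, written as $z_1z_2\dots z_{2\ell}$, \emph{rungs} join $z_a$ to $z_{2\ell+1-a}$ for $1<a<\ell$. They turn the cycle into a ladder of $\ell-1$ squares.
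\end{itemize}
The degrees of $Y$ are at most $4+2+1=7$.

\begin{lem}\label{lem:grid}
The graph $Y$ is $4$-short.
\end{lem}

\begin{proof}
We must show that a $1$-cochain $\omega$ on $Y$ that vanishes on all $4$-cycles is a coboundary. The first homology of each grid $\{x\}\times J^2$ is spanned by its squares. So, after subtracting a coboundary, we may assume that $\omega$ is zero on all grid edges.

The copies of an oriented edge of color $a$ are indexed by the cross $(\{a\}\times J)\cup(J\times\{a\})$, which is connected in the grid. Neighboring copies form a $4$-cycle with two grid edges. Hence $\omega$ has the same value on all the copies, and these common values define a cochain $\bar\omega$ on $D$.

Each two-colored cycle of $D$ has a copy in $Y$ which is the sum of the squares of a ladder, so $\bar\omega$ vanishes on it. By Lemma~\ref{lem:flags}, $\bar\omega$ is the coboundary of a function $g$ on $V(D)$. Subtract from $\omega$ the coboundary of $(x,i,j)\mapsto g(x)$. What remains is zero on grid edges and on copies. Going along each ladder one square at a time shows that it is zero on the rungs too.
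\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tographs}]
Suppose $M$ has at most $N$ facets, so that $Y$ has at most $(d+1)^2(d+1)!\,N$ vertices. If $Y$ is disconnected, choose a vertex $(x,0,0)$ in each component and join these in a path by new edges. The chosen vertices had degree at most $3$, so $Y$ is still $4$-short with degrees at most $7$.

Let $T$ be the tree with two adjacent vertices of degree $3$ and four leaves. Replace each vertex of $Y$ by a copy of $T$, attaching the incident edges to the leaves, at most two to each leaf. Contracting these trees is a homotopy equivalence onto $Y$. As $T$ has diameter $3$, every $4$-cycle of $Y$ lifts to a cycle of length at most $4(1+3)=16$. The new graph is thus connected and $16$-short. Its degrees are at most $3$, and since $7<8$ some degree is less than $3$. Cap vertices until one vertex has degree $2$ and all others have degree $3$. This gives a planted graph $G$ with at most $C_0N$ vertices and at most $C_0N$ edges, where $C_0$ depends only on $d$.

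We can return from $G$ to the colored graph $D$ as follows. For each $x\in V(D)$, contract a spanning tree of the subgraph that arose from the grid $\{x\}\times J^2$, including its caps. Keep one copy of each edge of $D$, with its color, and delete all remaining edges. So $D$, and hence $M$, is determined by $G$ together with one of $d+3$ instructions for each edge: contract, delete, or keep with a given color. Therefore $s_d(N)\le(d+3)^{C_0N}p(C_0N)$.
\end{proof}

\section{Thickening a graph inside a product}\label{sec:thick}

We now build a closed manifold from a connected graph $G$ and a set $\Gamma$ of its cycles. The next condition will ensure that the manifold is a sphere.

\begin{defn}\label{def:collapsible}
The pair $(G,\Gamma)$ is \emph{collapsible} if there are a spanning tree $T$ of $G$, an ordering $e_1,\dots,e_r$ of the edges outside $T$, and an ordering $\gamma_1,\dots,\gamma_r$ of $\Gamma$, such that $e_j\in\gamma_j\subset T\cup\{e_1,\dots,e_j\}$ for all $j$.
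\end{defn}

\begin{thm}\label{thm:build}
For all $d,k,L\ge3$ there is an integer $C$ with the following property. Let $G$ be a connected graph with degrees at most $k$, and let $\Gamma$ be a set of cycles in $G$ of length at most $L$. Then there is a closed combinatorial $d$-manifold $M=M(G,\Gamma)$ such that:
\begin{enumerate}
\item $M$ has at most $C|V(G)|$ faces, and each vertex lies in at most $C$ of them.
\item The $1$-skeleton of $M$ contains a subdivision of $G$ in which each edge becomes a path of length $8$. Every vertex of $M$ is within distance $C$ of $V(G)$ in the $1$-skeleton.
\item If $\Gamma$ is a basis of $H_1(G)$, then $M$ has the homology of $S^d$.
\item If $(G,\Gamma)$ is collapsible, then $M$ is a PL sphere.
\end{enumerate}
\end{thm}

We thicken $G$ to a surface, so that the cycles become annuli. These annuli overlap. After multiplying by a polytope, however, we can move overlapping annuli to disjoint facets and attach a $2$-handle along each. In this section ``bounded'' means bounded in terms of $d,k,L$.

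\subsection{\texorpdfstring{Construction of $M(G,\Gamma)$}{Construction of M}}

\paragraph{The surface.}
Take an oriented $2k$-gon $P_v$ for each vertex $v$ of $G$, and mark every second side. For each edge $e=uv$ take a rectangle $R_e$, and glue two opposite sides of it to a marked side of $P_u$ and a marked side of $P_v$. Use no side twice, and glue so that the orientations extend across $R_e$. The result is an oriented surface $\Sigma$, a \emph{ribbon surface} of $G$. All corners of the polygons lie in $\partial\Sigma$.

Triangulate $\Sigma$ by barycentric subdivision. The centers of the polygons, of the glued sides and of the rectangles span a copy of $G$ with each edge divided into four, and $\Sigma$ deformation retracts onto this copy.

\paragraph{The balls.}
For $\gamma\in\Gamma$, let $A_\gamma$ be the union of the polygons and rectangles along $\gamma$. It is an annulus, because $\Sigma$ is orientable. Cone off each of its two boundary circles to get a $2$-sphere, and let $B_\gamma$ be the cone over that sphere, using three new vertices in all. Then $B_\gamma$ is a $3$-ball, and $B_\gamma\cap\Sigma=A_\gamma\subset\partial B_\gamma$. Let $Z$ be the simplicial complex $\Sigma\cup\bigcup_\gamma B_\gamma$.

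\paragraph{The polytope.}
A vertex of $G$ lies on at most $k^L$ cycles of $\Gamma$, so each cycle of $\Gamma$ meets fewer than $m=Lk^L$ others. Fix a convex $(d-1)$-polytope $Q$, depending only on $d$ and $m$, with $m$ pairwise disjoint facets. To obtain one, slightly truncate all vertices of a $(d-1)$-polytope with at least $m$ vertices; this uses $d\ge3$. Greedily assign one of these $m$ facets $F_\gamma$ to each $\gamma\in\Gamma$, so that cycles which meet receive different facets.

\paragraph{The manifold.}
The product $Z\times Q$ is a complex of convex polytopes, each the product of a simplex of $Z$ and a face of $Q$. Consider its subcomplex
\begin{equation}\label{eq:W}
W=(\Sigma\times Q)\ \cup\ \bigcup_{\gamma\in\Gamma}(B_\gamma\times F_\gamma).
\end{equation}
We call the $(d+1)$-balls $B_\gamma\times F_\gamma$ \emph{handles}. They are pairwise disjoint: if two cycles meet then their facets are disjoint, and otherwise their balls are. Each handle intersects $\Sigma\times Q$ in the $d$-manifold $A_\gamma\times F_\gamma$, which lies in the boundary of both. By Fact~\ref{fact:glue}, $W$ is a PL $(d+1)$-manifold. It is orientable, because $\Sigma\times Q$ is orientable and each handle is attached along a connected set. We define
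\[
M(G,\Gamma)=b(\partial W).
\]

\subsection{Geometry of the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:build}, parts (1) and (2)]
Each piece $P_v$, $R_e$, $B_\gamma$ of $Z$ has boundedly many faces. Each vertex of $Z$ lies in boundedly many pieces, and the number of pieces is at most a bounded multiple of $|V(G)|$. As $Q$ is fixed, (1) follows.

By Fact~\ref{fact:glue}, $\partial W$ is the union of $\partial(\Sigma\times Q)$ and the boundaries of the handles, minus the sets $\inte A_\gamma\times\inte F_\gamma$. Now $\inte A_\gamma$ misses $\partial\Sigma$, and $\inte F_\gamma$ contains no vertex of $Q$ because $\dim F_\gamma\ge1$. Hence $\partial W$ contains $\partial\Sigma\times Q$, and it contains the slice $W\cap(Z\times\{q\})$ for every vertex $q$ of $Q$.

Fix a vertex $q_0$ of $Q$. The copy of $G$ in $\Sigma\times\{q_0\}$, subdivided once more in $M$, is the subdivision required in (2). Any vertex of $M$ is equal or adjacent to a vertex $(z,q)$ of $W$. From there, move within the slice to $(z',q)$, where $z'$ is a nearest corner of a polygon $P_v$. Continue along edges of $\{z'\}\times Q$ to $(z',q_0)$, and then to the center of $P_v\times\{q_0\}$. This path has bounded length and lies in $\partial W$.
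\end{proof}

\subsection{Topology of the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:build}, part (3)]
By excision, $H_*(W,\Sigma\times Q)\cong\bigoplus_\gamma H_*(B_\gamma,A_\gamma)$. This is $\F^\Gamma$ in degree $2$ and zero in other degrees. The connecting map to $H_1(\Sigma\times Q)\cong H_1(G)$ sends the generator indexed by $\gamma$ to $\pm[\gamma]$. If $\Gamma$ is a basis, this map is an isomorphism, and so $\widetilde H_*(W)=0$. The sequence of the pair $(W,\partial W)$ and Lefschetz duality then give
\[
\widetilde H_i(\partial W)\cong H_{i+1}(W,\partial W)\cong H^{d-i}(W),
\]
which is $\F$ for $i=d$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}, part (4)]
We cancel the handle of $\gamma_j$ against the rectangle of $e_j$. In the notation of Definition~\ref{def:collapsible}, let $\Sigma_j\subset\Sigma$ be the union of the polygons and rectangles of $T\cup\{e_1,\dots,e_j\}$. Let $W_j$ be the union of $\Sigma_j\times Q$ and the handles of $\gamma_1,\dots,\gamma_j$. These handles meet $\Sigma\times Q$ only inside $\Sigma_j\times Q$. We show by induction that $W_j$ is a ball. This holds for $j=0$, since $\Sigma_0$ is a disk.

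For $j\ge1$ write $R=R_{e_j}$, $B=B_{\gamma_j}$ and $F=F_{\gamma_j}$. Then
\[
W_j=W_{j-1}\cup U,\qquad\text{where } U=(R\times Q)\cup(B\times F).
\]
The two $(d+1)$-balls forming $U$ intersect in the $d$-ball $R\times F$, which lies in both boundaries. So $U$ is a ball by Fact~\ref{fact:glue}.

Let $a,a'$ be the two glued sides of $R$, and let $A'$ be the disk formed by the polygons and rectangles of the path $\gamma_j-e_j$. Then
\[
U\cap W_{j-1}=(a\times Q)\cup(A'\times F)\cup(a'\times Q).
\]
The three terms are $d$-balls, and the outer two are disjoint. They meet the middle one in the $(d-1)$-balls $a\times F$ and $a'\times F$, each of which lies in the boundaries of both terms containing it. So $U\cap W_{j-1}$ is a $d$-ball, again by Fact~\ref{fact:glue}.

The $(d+1)$-balls $U$ and $W_{j-1}$ lie in the $(d+1)$-manifold $W$ and have $d$-dimensional intersection. By invariance of domain, the intersection lies in the boundary of each. A last use of Fact~\ref{fact:glue} shows that $W_j$ is a ball. Thus $W=W_r$ is a ball and $\partial W$ is a sphere.
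\end{proof}

\section{Absorbing exponential factors}\label{sec:absorb}

Our constructions lose a factor $C^N$ in the count. This section recovers it at the price of a constant factor in size.

\begin{prop}\label{prop:absorb}
For all integers $d\ge3$ and $C\ge1$ there is an integer $c$ such that, for all $N\ge1$,
\[
C^Np(CN)\le t_{16}(cN)\qquad\text{and}\qquad C^Ns^\circ_d(CN)\le s^\circ_d(cN).
\]
\end{prop}

The reason in both cases is that a rooted object can be enlarged at its root in two distinguishable ways.

\begin{lem}\label{lem:double}
Let $b\ge2$ be an integer, and let $r,u$ be nonnegative functions on the positive integers such that $r(n+b)\ge2r(n)$ and $r(n)\le bn\,u(bn)$ for all $n$. For every integer $C\ge1$ there is an integer $c=c(b,C)$ with $C^Nr(CN)\le u(cN)$ for all $N\ge1$.
\end{lem}

\begin{proof}
Choose a positive integer $a$ so large that $c=b(C+ab)$ satisfies $Cc\le2^a$. Then
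\[
(Cc)^Nr(CN)\le2^{aN}r(CN)\le r(CN+abN)\le cN\,u(cN)\le c^Nu(cN).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
\emph{Graphs.} Let $K$ be either $K_4$ or $K_{3,3}$, with one edge deleted. It has two vertices of degree $2$. Joining one of them to the root of a planted graph gives a planted graph rooted at the other. We recover $K$ as the $2$-edge-connected component of the new root, and the old graph by deleting $K$. Hence $p(n+6)\ge2p(n)$.

Capping the root of a planted graph gives a connected, $3$-regular, $16$-short graph. The planted graph is recovered from it in the same way once a vertex of the new cap is specified. Hence $p(n)\le(n+5)\,t_{16}(n+5)$. Apply Lemma~\ref{lem:double} with $r=p$, $u=t_{16}$ and $b=6$.

\emph{Manifolds.} A \emph{root} of a combinatorial $d$-manifold is a facet with an ordering $(v_0,\dots,v_d)$ of its vertices. Let $r(n)$ be the number of isomorphism types of pairs consisting of a manifold counted by $s^\circ_d(n)$ and a root. Then
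\[
s^\circ_d(n)\le r(n)\le(d+1)!\,n\,s^\circ_d(n).
\]
Given such a pair and $i\in\{0,1\}$, subdivide the root facet stellarly with a new vertex $w$. Form the new root by substituting $w$ for $v_i$. This adds $d$ facets and preserves the PL type.

Every vertex of a closed $d$-manifold has at least $d+1$ neighbors, and each $v_j$ has just gained one. So $w$ is the only vertex of the new root with exactly $d+1$ neighbors. This identifies $w$ and its position $i$, and $v_i$ is the neighbor of $w$ outside the new root. We can therefore undo the operation, which shows that $r(n+d)\ge2r(n)$. Apply Lemma~\ref{lem:double} with $u=s^\circ_d$ and $b=(d+1)!$.
\end{proof}

\section{Counting and expansion for triangulated manifolds}\label{sec:main}

Both theorems of the introduction now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Propositions~\ref{prop:tographs} and~\ref{prop:absorb}, there is $c_1$ such that $s_d(n)\le t_{16}(c_1n)\le t_L(c_1n)$ for all $n\ge1$. Taking $n=\lfloor N/c_1\rfloor$ gives $s_d(N/c_1)\le t_L(N)$; if $n=0$ the left side is zero.

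Now let $G$ be counted by $t_L(N)$. Among its cycles of length at most $L$, choose a basis $\Gamma$ of the vector space $H_1(G)$. By Theorem~\ref{thm:build} with $k=3$, the manifold $M(G,\Gamma)$ is counted by $s^\circ_d(CN)$ and has at most $CN$ edges. Some set of these edges forms a subdivision of $G$, and suppressing its vertices of degree $2$ returns $G$. So at most $2^{CN}$ graphs give the same manifold, up to isomorphism. Proposition~\ref{prop:absorb}, with $2^C$ in place of $C$, provides $c_2$ such that
\[
t_L(N)\le2^{CN}s^\circ_d(CN)\le s^\circ_d(c_2N).
\]
Take $c=\max(c_1,c_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
Proposition~\ref{prop:tower} below provides collapsible pairs $(G_n,\Gamma_n)$ with degrees at most $13$ and cycles of length at most $4$, such that the $G_n$ form an expander family. By Theorem~\ref{thm:build}, each $M_n=M(G_n,\Gamma_n)$ is a combinatorial $d$-sphere with at most $C=C(d)$ faces at each vertex. Its dual graph $D_n$ is $(d+1)$-regular.

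For $v\in V(G_n)$, choose a facet $f(v)$ of $M_n$ containing $v$. The vertices of $G_n$ are $0$-cells of $\partial W$, and a simplex of $b(\partial W)$ contains at most one $0$-cell of $\partial W$. So $f$ is injective.

Facets with a common vertex are at distance at most $C$ in $D_n$, because vertex stars have connected dual graphs. Hence, if two vertices are at distance $\ell$ in the $1$-skeleton, any facets containing them are at distance at most $(\ell+1)C$ in $D_n$. By part (2) of Theorem~\ref{thm:build}, Lemma~\ref{lem:transfer} applies to $f$ with $\rho=(C+9)C$. Thus $h(D_n)$ is bounded away from $0$. Finally $|V(D_n)|\ge|V(G_n)|\to\infty$, so a subsequence of the $M_n$ is pairwise non-isomorphic.
\end{proof}

\section{A collapsible tower of expanders}\label{sec:tower}

It remains to supply the graphs used in the last proof. For $i\ge0$, consider the $8$-regular multigraph on $(\Z/2^i\Z)^2$ in which $(x,y)$ is joined to
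\[
(x\pm2y,\,y),\qquad(x\pm(2y+1),\,y),\qquad(x,\,y\pm2x),\qquad(x,\,y\pm(2x+1)).
\]
Let $X_i$ be the simple graph obtained by discarding loops and multiplicities.

\begin{fact}[Margulis, Gabber--Galil; see {\cite[Construction 8.1 and Theorem 8.2]{HLW}}]
For $i\ge1$, the second largest adjacency eigenvalue of this multigraph is at most $5\sqrt2$.
\end{fact}

By the discrete Cheeger inequality, the multigraph has Cheeger constant at least $(8-5\sqrt2)/2$. Edge multiplicities are at most $8$, so $h(X_i)\ge(8-5\sqrt2)/16>1/20$.

\begin{prop}\label{prop:tower}
For every $n\ge1$ there is a collapsible pair $(G_n,\Gamma_n)$ such that $G_n$ has at least $4^n$ vertices and degrees at most $13$, the cycles of $\Gamma_n$ have length at most $4$, and $h(G_n)\ge1/27$.
\end{prop}

\begin{proof}
For $i\ge1$, the \emph{parent} of a vertex of $X_i$ is its reduction modulo $2^{i-1}$. Each vertex of $X_{i-1}$ thus has four children. Form $G_n$ from the disjoint union of $X_0,\dots,X_n$ by joining each vertex outside $X_0$ to its parent. As $X_0$ is a single vertex, the added edges form a spanning tree $T$. The degrees are at most $8+4+1$.

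If $e$ is an edge of $X_i$, the parents of its ends are equal or adjacent in $X_{i-1}$. So $e$ lies on a cycle $\gamma_e$ made of $e$, two edges of $T$, and at most one edge of $X_{i-1}$. Let $\Gamma_n$ be the set of these cycles. Ordering the edges outside $T$ by increasing $i$ shows that $(G_n,\Gamma_n)$ is collapsible.

Let $A\subset V(G_n)$ and put $A_n=A\cap V(X_n)$. After replacing $A$ by its complement if necessary, $|A_n|\le|V(X_n)|/2$, so $|A_n|\le20|\delta A|$. Each child of a vertex of $A\setminus A_n$ either lies in $A$ or is joined to its parent by an edge of $\delta A$. Therefore $4(|A|-|A_n|)\le|A|+|\delta A|$, and
\[
3|A|\le4|A_n|+|\delta A|\le81|\delta A|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALSY} K. Adiprasito, M. Lackenby, J. Souto and G. Yashfe. On graphs, homology bases, and triangulated homology spheres. arXiv:2509.06275, 2025.

\bibitem{Berdnikov} A. Berdnikov. Parsimonious cones. arXiv:2211.14675, 2022.

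\bibitem{DP} B. Durhuus and M. Pavelka. Counting triangulated 3-spheres, nuclei, and polyhedra. arXiv:2611.16518, 2026.

\bibitem{FGG} M. Ferri, C. Gagliardi and L. Grasselli. A graph-theoretical representation of PL-manifolds: a survey on crystallizations. \emph{Aequationes Math.} 31:121--141, 1986.

\bibitem{Gromov} M. Gromov. Spaces and questions. \emph{Geom. Funct. Anal.}, Special Volume, Part I:118--161, 2000. (The page reference follows \cite{ALSY}.)

\bibitem{Hastings} M. B. Hastings. On quantum weight reduction. arXiv:2102.10030, 2021.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43:439--561, 2006.

\bibitem{HLL} M.-H. Hsieh, X. Li and T.-C. Lin. Simplified quantum weight reduction with optimal bounds. arXiv:2510.09601, 2025.

\bibitem{Kalai} G. Kalai. Polytope skeletons and paths. In \emph{Handbook of Discrete and Computational Geometry}, 2nd edition. Chapman \& Hall/CRC, 2004.

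\bibitem{Kas} A. Kas. On the handlebody decomposition associated to a Lefschetz fibration. \emph{Pacific J. Math.} 89:89--104, 1980.

\bibitem{RS} C. P. Rourke and B. J. Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem{YBW} A. C. Yuan, N. Baspin and D. J. Williamson. Quantum weight reduction with layer codes. arXiv:2603.04883, 2026.

\end{thebibliography}

\end{document}
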